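\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\title{Positive and Negative Inertia in Line Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\maketitle

\begin{abstract}
Let $n^+$ and $n^-$ denote the numbers of positive and negative adjacency eigenvalues of a graph. Akbari, Elphick, Kumar, Pragada and Tang proved that $n^+\leqslant 3n^-$ for line graphs, and conjectured that $n^+\leqslant n^-+1$ for connected line graphs. Francis and Uptain disproved the conjecture, leaving the correct bound undetermined. We determine it: every connected line graph satisfies $n^+\leqslant (6n^-+3)/5$, and infinitely many attain equality. It follows that, for every $k\geqslant1$, a smallest connected line graph with $n^+-n^-=k$ has exactly $11k-6$ vertices. We also show that the maximum of $n^+-n^-$ over line graphs of connected graphs with cyclomatic number $c$ is $\lfloor (c+1)/2\rfloor$.
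\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with adjacency matrix $A(G)$. We write $n^+(G)$ and $n^-(G)$ for the numbers of positive and negative eigenvalues of $A(G)$, with multiplicity. Their difference $s(G)=n^+(G)-n^-(G)$ is the \emph{signature} of $G$. The \emph{line graph} $L(G)$ has the edges of $G$ as its vertices, two of them being adjacent when they share an end. This paper concerns how large $n^+$ can be in terms of $n^-$ in a line graph. Akbari, Elphick, Kumar, Pragada and Tang \cite{akbari} took up this problem in 2025 and obtained the following bound.

\begin{lemma}[\cite{akbari}]\label{lem:three}
For every graph $G$, $n^+(L(G))\leqslant 3n^-(L(G))$.
\end{lemma}

They conjectured that $n^+(L(G))\leqslant n^-(L(G))+1$ whenever $G$ is connected, and confirmed this for trees and for graphs with $n$ vertices and at least $2n-1$ edges. In 2026, Francis and Uptain \cite{francis} refuted the conjecture by showing that connected line graphs have unbounded signature. This left open which bound should take its place. Our main result supplies that bound.

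\begin{theorem}\label{thm:1}
For every connected graph $G$ with $m\geqslant1$ edges,
\[
n^+(L(G))\leqslant\frac{6m+3}{11}
\qquad\text{and}\qquad
n^+(L(G))\leqslant\frac{6\,n^-(L(G))+3}{5}.
\]
\end{theorem}

The integer part of the first bound is attained for every $m$, and the second holds with equality for infinitely many graphs (Section~\ref{sec:example}). We deduce the exact growth rate of the signature and the best constant in Lemma~\ref{lem:three}.

\begin{corollary}\label{cor:main}
For every $k\geqslant1$, the least order of a connected line graph with signature $k$ is $11k-6$. Every line graph, connected or not, satisfies $n^+\leqslant\frac32 n^-$, and the constant $\frac32$ is optimal.
\end{corollary}

A better bound holds when $G$ has few cycles. The \emph{cyclomatic number} of a connected graph with $n$ vertices and $m$ edges is $m-n+1$. The next theorem was conjectured by Paone and Paone \cite{paone2}.\footnote{The preprints \cite{paone1,paone2} are cited from memory. No proof here depends on them.}

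\begin{theorem}\label{thm:2}
If $G$ is a connected graph with cyclomatic number $c$, then
\[s(L(G))\leqslant\left\lfloor\frac{c+1}{2}\right\rfloor.\]
This bound is attained for every $c\geqslant0$.
\end{theorem}

Our method is adapted from Rajendraprasad and Sankaranarayanan \cite{rs}. To compare the domination number of a tree with a count of its Laplacian eigenvalues, they contract paths of two-degree vertices and then run the diagonalization algorithm of \cite{jacobs,braga} while each vertex pushes a weight to its parent. We attach a weight propagation to the same elimination, applied to a shifted signless Laplacian. For Theorem~\ref{thm:1}, each edge supplies a weight of $6$ and each positive eigenvalue consumes $11$. We show that a branch which contributes much to the pivot of its parent must also push much unused weight. This reduces both theorems to $2$-connected graphs. There, Theorem~\ref{thm:1} needs a further ingredient, an eigenvalue count for signed graphs of maximum degree three (Lemma~\ref{lem:subcubic}).

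\paragraph{Background.}
Several other results on the inertia of line graphs are known. In 2001, Gutman and Sciriha \cite{gutman} showed that the line graph of a tree has nullity at most one. In 2013, Braga, Rodrigues and Trevisan \cite{braga} proved that at least half of the Laplacian eigenvalues of a nontrivial tree lie in $[0,2)$, which limits the positive inertia of its line graph. In the same year, Ma, Yang and Li \cite{ma} bounded $|s(G)|$ by the number of odd cycles of $G$. Wang and Fan \cite{wang} then proved that the signature of a line graph is at most the number of its cycles of length $1$ modulo $4$. The counterexamples of Francis and Uptain \cite{francis} include the line graph of a cactus made of two pentagons and a square. Paone \cite{paone1} obtained unbounded signature by repeatedly attaching a square and a pentagon. The extremal graphs in Section~\ref{sec:example} come from these constructions; what is new is the matching upper bounds.

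\paragraph{Organization of the paper.}
Section~\ref{sec:tools} collects the congruences that we use. Section~\ref{sec:proof1} proves Theorem~\ref{thm:1}, and Section~\ref{sec:example} shows that it is tight and derives Corollary~\ref{cor:main}. Theorem~\ref{thm:2} is proved in Section~\ref{sec:proof2}; its upper bound can be read directly after Section~\ref{sec:push}. Section~\ref{sec:conclusion} lists two remaining questions.

\section{Elimination and Inertia}\label{sec:tools}

For a real symmetric matrix $F$, let $n^+(F)$ be the number of positive eigenvalues and $\nu(F)$ the number of \emph{nonpositive} eigenvalues. By interlacing, neither number increases when we pass to a principal submatrix $F[S]$. Adding a positive semidefinite matrix does not decrease $n^+$. The following is a standard consequence of Sylvester's Law of Inertia.

\begin{lemma}[see \cite{horn}]\label{lem:schur}
If $F=\left(\begin{smallmatrix}X&Y\\Y^T&Z\end{smallmatrix}\right)$ and $X$ is invertible, then $F$ has the same inertia as $X\oplus(Z-Y^TX^{-1}Y)$.
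\end{lemma}

We say that $Z-Y^TX^{-1}Y$ is obtained by \emph{eliminating} the indices of $X$. Singular blocks are handled by a perturbation. If $\epsilon>0$ is less than every positive eigenvalue of a matrix, then subtracting $\epsilon$ from some diagonal entries changes neither $n^+$ nor $\nu$, and subtracting it from all of them makes the matrix invertible. Each argument below takes pivots in finitely many matrices. We fix one $\epsilon$ that is small enough for all of them and for their principal submatrices.

\begin{definition}
Let $x$ be an index of $F$, let $F_0$ be the principal submatrix on the other indices, and let $b$ be the column of $x$ without its diagonal entry. The \emph{pivot} of $x$ in $F$ is $F_{xx}-b^T(F_0-\epsilon I)^{-1}b$.
\end{definition}

\begin{corollary}\label{cor:pivot}
If the pivot of $x$ is positive, then $n^+(F)=n^+(F_0)+1$. Otherwise $\nu(F)=\nu(F_0)+1$.
\end{corollary}

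The next lemma shortens paths of two-degree vertices. Similar reductions appear in \cite{ma,rs}.

\begin{lemma}\label{lem:path}
Let $v_0,\dots,v_{\ell}$ be distinct indices of $F$. Suppose that, for $0<i<\ell$, the row of $v_i$ has the entry $1$ at $v_{i-1}$ and $v_{i+1}$ and is zero elsewhere.
\begin{enumerate}
\item[(i)] If $\ell=2$, then $\nu(F)=\nu(F')+1$, where $F'$ is the restriction of the form $z^TFz$ to the subspace given by $z_{v_1}=0$ and $z_{v_2}=-z_{v_0}$.
\item[(ii)] If $\ell=2j+1$, then eliminating $v_1,\dots,v_{2j}$ removes $j$ positive and $j$ negative eigenvalues. For $j\geqslant1$, it adds $(-1)^j$ to the two entries joining $v_0$ and $v_\ell$, and changes no other entry.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), put $y=z_{v_0}+z_{v_2}$. The form equals $F'$ plus $2y(z_{v_1}+\lambda)$, where $\lambda$ is linear in the variables other than $z_{v_1}$. The second summand contributes one positive and one negative eigenvalue. In (ii), the block on $v_1,v_2$ is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Eliminating it only adds $-F_{v_0v_1}F_{v_2v_3}$ to the entries joining $v_0$ and $v_3$. Repeat this $j$ times.
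\end{proof}

Let $B$ be the vertex-edge incidence matrix of $G$. The \emph{signless Laplacian} of $G$ is $Q(G)=BB^T$, and $A(L(G))=B^TB-2I$. Hence $A(L(G))$ and $Q(G)-2I$ have the same nullity, and
\begin{equation}\label{eq:line}
n^+(L(G))=n^+(Q(G)-2I).
\end{equation}
To bring in $n^-$, we use a case of the existence of connected star complements \cite{crs}. We include the short proof.

\begin{lemma}\label{lem:core}
A connected graph $G$ with at least two edges has a connected subgraph $G'$ with exactly $n^+(L(G))+n^-(L(G))$ edges and with $n^+(L(G'))=n^+(L(G))$.
\end{lemma}

\begin{proof}
Let $A=A(L(G))$. Choose a maximal set $S$ such that $L(G)[S]$ is connected and $A[S]$ is invertible; any two adjacent vertices have these properties. Let $C$ be obtained by eliminating $S$. If $x\notin S$ has a neighbour in $S$, maximality gives $C_{xx}=0$. If moreover $y\notin S\cup\{x\}$ has a neighbour in $S\cup\{x\}$, it gives $0=\det C[\{x,y\}]=-C_{xy}^2$. Such a $y$ has a neighbour in $S$, since otherwise $C_{xy}=A_{xy}=1$. As $L(G)$ is connected, every vertex outside $S$ therefore has a neighbour in $S$, and $C=0$. By Lemma~\ref{lem:schur}, the edges in $S$ form the required subgraph.
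\end{proof}

\section{Proof of the Main Result}\label{sec:proof1}

Deleting a vertex of $G$ lowers the degrees of its neighbours, so it does not produce a principal submatrix of $Q(G)-2I$. We therefore work in a larger class.

\begin{definition}
A \emph{marked graph} is a simple graph $G$ in which each vertex $v$ carries an integer number $h(v)\geqslant0$ of \emph{stubs}. We put $d(v)=\deg(v)+h(v)$. The \emph{matrix} of $G$ is $M=A(G)+\operatorname{diag}(d(v)-2)$. For $S\subseteq V(G)$, the marked graph $G\langle S\rangle$ is the subgraph induced by $S$, with one new stub for each edge leaving $S$, placed at its end in $S$. Its matrix is $M[S]$.
\end{definition}

When there are no stubs, $M=Q(G)-2I$.

\subsection{Pushing Weights through Cut Vertices}\label{sec:push}

The \emph{weight} and the \emph{excess} of a marked graph are
\[
W(G)=\alpha|E(G)|-\beta|V(G)|+\sum_v\omega(h(v)),
\qquad
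\ex(G)=R\,n^+(M)-W(G).
\]
We use one choice of parameters for each theorem.
\[
\begin{array}{l|ccccc}
 &\alpha&\beta&\omega(t)&R&K\\ \hline
\text{first weighting}&6&0&\lceil 5t/2\rceil&11&3\\
\text{second weighting}&3&1&t&4&2
\end{array}
\]
In both cases $\omega$ is nondecreasing and subadditive, $\beta\leqslant K$, and
\begin{equation}\label{eq:param}
\alpha-\omega(1)=K,\qquad
\omega(t)+\omega(3-t)=\omega(3)=R+\beta-K\quad(0\leqslant t\leqslant3).
\end{equation}
Our aim is to show that every connected marked graph has excess at most $K$. For either weighting, a \emph{minimal counterexample} is a connected marked graph with excess greater than $K$ and with as few vertices as possible.

\begin{lemma}\label{lem:push}
For either weighting, a minimal counterexample $G$ is $2$-connected, and each of its vertices $x$ satisfies
\begin{equation}\label{eq:degree}
\omega(h(x))+(\deg(x)-1)K<\omega(3).
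\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be any vertex, and let $P_1,\dots,P_k$ be the vertex sets of the components of $G-x$. Suppose that $x$ has $j_i$ neighbours in $P_i$, with indicator vector $b_i$. The branch $P_i$ passes two numbers to $x$: a contribution $g_i$ to the pivot, and its unused weight $w_i$. They are
\begin{align*}
g_i&=j_i-b_i^T(M[P_i]-\epsilon I)^{-1}b_i,\\
w_i&=\alpha\bigl(|E(G[P_i])|+j_i\bigr)-\beta|P_i|+\sum_{v\in P_i}\omega(h(v))-R\,n^+(M[P_i]).
\end{align*}
The pivot of $x$ is $f=h(x)-2+\sum_i g_i$. By Corollary~\ref{cor:pivot},
\begin{equation}\label{eq:excess}
\ex(G)=R\cdot\mathbf 1_{f>0}+\beta-\omega(h(x))-\sum_i w_i.
\end{equation}
Subadditivity of $\omega$ and minimality of $G$ give
\begin{equation}\label{eq:branch}
w_i\geqslant j_i(\alpha-\omega(1))-\ex(G\langle P_i\rangle)\geqslant(j_i-1)K\geqslant0.
\end{equation}
Since $\ex(G)>K\geqslant\beta$, we must have $f>0$.

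Suppose that $k\neq1$. We claim that, for $t\in\{1,2,3\}$,
\begin{equation}\label{eq:push}
g_i>t-1\quad\text{implies}\quad w_i\geqslant\omega(t).
\end{equation}
Consider $G[P_i\cup\{x\}]$, with the original stubs on $P_i$ and with $3-t$ stubs at $x$. It has fewer vertices than $G$, and the pivot of $x$ in its matrix is $g_i-(t-1)>0$. Its excess is thus $R+\beta-\omega(3-t)-w_i\leqslant K$, and \eqref{eq:param} yields the claim.

Let $t_i$ be the largest $t\in\{1,2,3\}$ with $g_i>t-1$, or $0$ if there is none. Then $w_i\geqslant\omega(t_i)$, and either $t_i=3$ or $g_i\leqslant t_i$. From $f>0$ we get $h(x)+\sum_i t_i\geqslant3$. The weight collected at $x$ is therefore $\omega(h(x))+\sum_i w_i\geqslant\omega(3)$. Now \eqref{eq:excess} gives $\ex(G)\leqslant K$, a contradiction. So $G$ has at least two vertices and no cut vertex.

Suppose that $G$ is a single edge whose ends have $h_1\leqslant h_2$ stubs. Then $M=\left(\begin{smallmatrix}h_1-1&1\\1&h_2-1\end{smallmatrix}\right)$. If $n^+(M)=0$, the excess is negative. If $n^+(M)=1$, then $h_2\geqslant1$, and the excess is at most $R-\alpha+2\beta-\omega(1)=2$. If $n^+(M)=2$, then $h_1\geqslant2$ and $h_2\geqslant3$, and the excess is at most $2R-\alpha+2\beta-\omega(2)-\omega(3)=K$. Hence $G$ is $2$-connected.

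Finally, \eqref{eq:degree} follows from \eqref{eq:param}, \eqref{eq:excess} and \eqref{eq:branch}, with $k=1$ and $j_1=\deg(x)$.
\end{proof}

\subsection{Signed Graphs of Maximum Degree Three}

Let $K_{3,3}^+$ be the graph obtained from $K_{3,3}$ by subdividing one edge once.

\begin{definition}
Let $H$ be a connected simple graph of maximum degree at most $3$ that is not $3$-regular and has no subgraph $K_{3,3}^+$. A symmetric integer matrix $F$ is \emph{admissible} on $H$ if its off-diagonal entries are $\pm1$ on edges and $0$ on non-edges, and $\deg(v)-2\leqslant F_{vv}\leqslant1$ for all $v$. We put
\[\rho(v)=4-2F_{vv},\qquad \sigma(F)=11\nu(F)-\sum_v\rho(v).\]
\end{definition}

The proof below removes closed neighbourhoods of edges. This device, and the exceptional role of $K_{3,3}^+$, come from the work of Joos, Rautenbach and Sasse \cite{joos} on induced matchings. For a matrix of order $n\geqslant2$ with unit diagonal, their theorem gives $\nu(F)\geqslant n/6$, whereas we need roughly $2n/11$.

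\begin{lemma}\label{lem:subcubic}
Every admissible matrix $F$ has $\sigma(F)\geqslant-1$, except for the $1\times1$ matrix $(1)$, which has $\sigma=-2$.
\end{lemma}

\begin{proof}
The statement is immediate for one vertex. Let $F$, on a graph $H$ with $n\geqslant2$ vertices, be a smallest counterexample, so that $\sigma(F)\leqslant-2$. For a vertex set $S$, write $\rho(S)=\sum_{v\in S}\rho(v)$ and $\sigma(S)=11\nu(F[S])-\rho(S)$. The lemma holds for $F[S]$ whenever $S$ is a proper subset inducing a connected graph.

\medskip\noindent\emph{Step 1: $H$ is $2$-connected.}
Suppose that $xy$ is a bridge, with sides $X\ni x$ and $Y\ni y$. The graph $H[X]-x$ has at most $\deg(x)-1$ components, and $\rho(x)\leqslant8-2\deg(x)$. The same holds for $y$. Hence
\begin{equation}\label{eq:side}
\sigma(X\setminus\{x\})-\rho(x)\geqslant-6,\qquad
\sigma(Y\setminus\{y\})-\rho(y)\geqslant-6.
\end{equation}
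Let $f$ be the pivot of $x$ in $F[X]$. If $f\leqslant0$, then deleting $y$ shows that $\nu(F)\geqslant1+\nu(F[X\setminus\{x\}])+\nu(F[Y\setminus\{y\}])$. By \eqref{eq:side}, $\sigma(F)\geqslant11-12=-1$.

So $f>0$. Subtract $\epsilon$ from the diagonal on $X\setminus\{x\}$ and eliminate $X$. What remains is $F[Y]$ with the diagonal entry at $y$ lowered by $1/f$. Let $F_X$ and $F_Y$ be obtained from $F[X]$ and $F[Y]$ by lowering the diagonal entries at $x$ and $y$ by $1$. Both are admissible and differ from $(1)$. If $f\leqslant1$, then $\nu(F)\geqslant\nu(F[X])+\nu(F_Y)$, so
\[\sigma(F)\geqslant\sigma(X)+\sigma(F_Y)+2\geqslant-1.\]
If $f>1$, then $\nu(F_X)=\nu(F[X])$ and $\nu(F)\geqslant\nu(F[X])+\nu(F[Y])$, so
\[\sigma(F)\geqslant\sigma(F_X)+2+\sigma(Y)\geqslant-1.\]
Thus $H$ has no bridge. Having maximum degree at most $3$, it is $2$-connected, and all diagonal entries of $F$ are $0$ or $1$.

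\medskip
The remaining steps use one estimate. If a set $Z$ contains $Y$ and all neighbours of $Y$, then interlacing gives
\begin{equation}\label{eq:remove}
\sigma(F)\geqslant11\nu(F[Y])-\rho(Z)+\sum_C\sigma(C),
\end{equation}
where $C$ runs over the components of $H-Z$. When $|Z|\geqslant2$, each component has two distinct neighbours in $Z$. In particular, if at most four edges leave $Z$, the sum in \eqref{eq:remove} is at least $-4$.

\medskip\noindent\emph{Step 2: all diagonal entries are $1$.}
A vertex with diagonal entry $0$ has degree two. If all vertices are of this kind, then $H$ is a cycle. An independent set gives $\nu(F)\geqslant\lfloor n/2\rfloor$, and $11\lfloor n/2\rfloor-4n\geqslant-1$. If both values occur, choose $v$ with $F_{vv}=0$ and neighbours $q,r$ such that $F_{qq}=1$. Apply \eqref{eq:remove} to $Y=\{v\}$ and $Z=\{v,q,r\}$. If $F_{rr}=1$, we get $\sigma(F)\geqslant11-8-4$. If $F_{rr}=0$, at most three edges leave $Z$, and we get $\sigma(F)\geqslant11-10-2$. Each case is a contradiction.

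Now $\rho=2$ everywhere, and the two ends of any edge span a submatrix with $\nu=1$. For an edge $uv$, let $N[uv]$ consist of $u$, $v$ and their neighbours.

\medskip\noindent\emph{Step 3: if $u$ has degree two, with neighbours $v$ and $p$, then $v$ and $p$ are nonadjacent and have degree three. Moreover, $H-N[uv]$ has exactly two components, and at least one is a single vertex.}
Apply \eqref{eq:remove} to $Y=\{u,v\}$ and $Z=N[uv]$. If $|Z|\leqslant4$, then $\sigma(F)\geqslant11-8-4$. So $|Z|=5$, and likewise $|N[up]|=5$, which proves the first assertion. The components of $H-Z$ now satisfy $\sum_C\sigma(C)\leqslant-3$, and at most six edges leave $Z$. Either there are two components, including a single vertex, or there are three. The same alternatives hold for $H-N[up]$.

Suppose that $H-Z$ has three components, and let $q,r$ be the other neighbours of $v$. Each component is joined to $Z$ by exactly two edges. We may label the components so that $C_1$ is attached to $p,q$, $C_2$ to $p,r$, and $C_3$ to $q,r$. For $i=1,2$, let $p_i$ be the neighbour of $p$ in $C_i$. By $2$-connectivity, every component of $C_1-p_1$ is adjacent to $q$, and every component of $C_2-p_2$ is adjacent to $r$. Hence $H-N[up]$ is connected, a contradiction.

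\medskip\noindent\emph{Step 4: no vertex of degree two lies on a $4$-cycle.}
Suppose that $u$ has degree two and lies on the cycle $uvtp$. Let $v'$ and $p'$ be the third neighbours of $v$ and $p$. At most four edges leave $N[uv]=\{u,v,p,t,v'\}$: the edge $pp'$, an edge $tt'$, and two edges at $v'$. By Step 3 all four leave this set, and each component receives two of them, with distinct ends in $N[uv]$. So both components are adjacent to $v'$, one contains $p'$, and the other contains $t'$. In particular, $\deg(v')=3$ and $t'$ is not adjacent to $p'$. By symmetry, $\deg(p')=3$ and $t'$ is not adjacent to $v'$. But the single-vertex component has degree two, is adjacent to $v'$, and is one of $p'$ and $t'$. This is impossible.

\medskip\noindent\emph{Step 5: the final contradiction.}
Since $H$ is not $3$-regular, it has a vertex $u$ of degree two, with neighbours $v$ and $p$. By Steps 3 and 4, the set $X$ consisting of $v$, $p$ and their neighbours has seven vertices. Let $w$ be a single-vertex component of $H-N[uv]$. It is adjacent to $p$, since otherwise it would have degree two and lie on a $4$-cycle through $v$. Likewise, a single-vertex component $w'$ of $H-N[up]$ is adjacent to $v$. We can thus write the neighbourhoods as
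\[
N(p)=\{u,w,t\},\quad N(v)=\{u,w',t'\},\quad
N(w)\subseteq\{p,w',t'\},\quad N(w')\subseteq\{v,w,t\}.
\]

If $w$ and $w'$ are nonadjacent, then $Y=\{p,w,v,w'\}$ induces two disjoint edges. Only $t$ and $t'$ can have neighbours outside $X$. Taking $Z=X$ in \eqref{eq:remove} gives $\sigma(F)\geqslant22-14-4$.

So $w$ and $w'$ are adjacent. If $w$ had degree two, then $w'$ would have degree three by Step 3, and $w$ would lie on the $4$-cycle $wptw'$. Hence $wt'$ is an edge and, by symmetry, so is $w't$. Then $tt'$ is not an edge, as it would complete a $K_{3,3}^+$. Thus $Y=\{p,t,v,t'\}$ induces two disjoint edges. Let $Z$ be $X$ together with the neighbours of $t$ and $t'$. At most two vertices are added, and every edge leaving $Z$ starts at one of them. Now \eqref{eq:remove} gives $\sigma(F)\geqslant22-18-4$, a contradiction.
\end{proof}

\subsection{Handling Paths of Two-degree Vertices}

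\begin{lemma}\label{lem:first}
For the first weighting, every connected marked graph has excess at most $3$.
\end{lemma}

\begin{proof}
Let $G$ be a minimal counterexample, with vertex set $V$ and $n=|V|$. By Lemma~\ref{lem:push}, $G$ is $2$-connected and $\omega(h(v))+3\deg(v)<11$ for all $v$. Hence $d(v)\in\{2,3\}$ and $h(v)\leqslant1$. Call $v$ \emph{light} if $d(v)=2$ and \emph{heavy} if $d(v)=3$. For $S\subseteq V$, put
\[e(S)=\sum_{v\in S}\bigl(11-3d(v)\bigr)-11\nu(M[S]).\]
A light vertex contributes $5$ to the sum and a heavy vertex contributes $2$. Since $\omega(t)\leqslant3t$, with equality for $t\leqslant1$, we have $e(S)\leqslant\ex(G\langle S\rangle)$ and $e(V)=\ex(G)\geqslant4$. In particular, $e(S)\leqslant3$ for every proper subset $S$ inducing a connected graph.

If at most one vertex is heavy, then $G$ is a cycle. It has $\lfloor n/2\rfloor$ independent light vertices, so $e(V)\leqslant5n-11\lfloor n/2\rfloor\leqslant3$ for $n\geqslant4$. For $n=3$, we have $e(V)\leqslant12-11$ if there is a heavy vertex, and $e(V)=15-22$ if there is none. So at least two vertices are heavy. The edges of $G$ then split into \emph{threads}, that is, paths with heavy ends and light internal vertices. The ends of a thread are distinct by $2$-connectivity.

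\medskip\noindent\emph{Step 1: every thread has odd length.}
Suppose that a thread with ends $q,r$ has $2j+1$ internal vertices, and let $Z$ be its vertex set. The internal vertices span a submatrix with $\nu\geqslant j+1$. Each component $C$ of $G-Z$ is adjacent to both $q$ and $r$, so there are at most two. By interlacing,
\[e(V)\leqslant5(2j+1)+4-11(j+1)+\sum_Ce(C)=-2-j+\sum_Ce(C).\]
Therefore $j=0$, and there are two components $C_1,C_2$, with $e(C_1)=e(C_2)=3$. Each of $q,r$ has one edge to each component, and $qr$ is not an edge.

Let $G_i$ be $G[C_i\cup Z]$, with the original stubs on $C_i$, one stub at $q$, and no other stub on $Z$. Let $M_i$ be its matrix. By minimality,
\[3\geqslant\ex(G_i)=e(C_i)+12-11\bigl(\nu(M_i)-\nu(M[C_i])\bigr),\]
so $\nu(M_i)\geqslant\nu(M[C_i])+2$. Apply Lemma~\ref{lem:path}(i) to the thread in each of $M_1$, $M_2$ and $M$. This merges $q$ and $r$ into one index, whose diagonal entry is $1$, $1$ and $2$, respectively. Its pivots $f_1$, $f_2$ and $f$ in the three resulting matrices therefore satisfy $f=f_1+f_2$. By Corollary~\ref{cor:pivot}, $f_1,f_2\leqslant0$. Hence $f\leqslant0$, and $\nu(M)=\nu(M[C_1])+\nu(M[C_2])+2$. This gives $e(V)=6+9-22<0$, a contradiction.

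\medskip
Let $H$ be the multigraph on the heavy vertices with one edge for each thread. Let $n_H$ be its order, and let $2\ell$ be the number of light vertices. Eliminating the light vertices by Lemma~\ref{lem:path}(ii) leaves a matrix $F$ with unit diagonal, to which each edge of $H$ contributes $\pm1$. Moreover,
\begin{equation}\label{eq:kernel}
e(V)=2n_H-11\nu(F)-\ell.
\end{equation}
If $n_H=2$, then $\ell\geqslant1$ and $e(V)\leqslant3$. So $n_H\geqslant3$, and $H$ is $2$-connected.

\medskip\noindent\emph{Step 2: $H$ is simple.}
Suppose that two threads join $x$ and $y$. They form a cycle $O$ of even length $2a$. Since $G$ is $2$-connected and has a vertex outside $O$, there are edges $xx'$ and $yy'$ leaving $O$, and $G-O$ is connected. We allow $x'=y'$. Eliminating the light vertices of $O$ from $M$ removes $a-1$ positive eigenvalues and leaves the block $T=\left(\begin{smallmatrix}1&b\\b&1\end{smallmatrix}\right)$ on $x,y$, where $b\in\{0,\pm2\}$. Eliminating this block adds $-\zeta^TT^{-1}\zeta$ to the form on $G-O$, where $\zeta=(z_{x'},z_{y'})^T$.

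If $b=0$, then $n^+(T)=2$ and the added form is $-z_{x'}^2-z_{y'}^2$. We obtain the matrix of $G-O$ with its original stubs. By minimality,
\[\ex(G)\leqslant3+11(a+1)-6(2a+2)<3.\]
If $b=\pm2$, then $T$ has eigenvalues $3$ and $-1$, so the added form is at most $z_{x'}^2+z_{y'}^2$. The resulting form is then at most that of $G-O$ with each of $xx'$ and $yy'$ replaced by two stubs. These stubs add a weight of $10$, so
\[\ex(G)\leqslant3+11a-6(2a+2)+10<3.\]
Both cases are contradictions.

\medskip
As $H$ is simple and has an edge, $\nu(F)\geqslant1$. Thus \eqref{eq:kernel} forces $n_H\geqslant8$. Then $H$ has no subgraph $K_{3,3}^+$, because its subdividing vertex would be a cut vertex of $H$. Deleting any one vertex from $H$ now leaves an admissible matrix. Lemma~\ref{lem:subcubic} and interlacing give $11\nu(F)\geqslant2(n_H-1)-1$. By \eqref{eq:kernel}, $e(V)\leqslant3$, a contradiction.
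\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:1}}

Regard $G$ as a marked graph without stubs. Lemma~\ref{lem:first} and \eqref{eq:line} give $11n^+(L(G))\leqslant6m+3$, which is the first inequality. The second is trivial for $m=1$. For $m\geqslant2$, write $n^\pm=n^\pm(L(G))$ and apply the first inequality to the subgraph $G'$ of Lemma~\ref{lem:core}. We obtain
\[11n^+\leqslant6(n^++n^-)+3,\]
that is, $5n^+\leqslant6n^-+3$. \qed

\section{Tight Examples}\label{sec:example}

For $k\geqslant1$, arrange $k$ pentagons in a row and place a square between each two consecutive ones. Choose two adjacent vertices in each square. Join one of them by an edge to the preceding pentagon and the other to the following pentagon. The resulting graph $G_k$ (Figure~\ref{fig:chain}) has $9k-4$ vertices, $11k-6$ edges and cyclomatic number $2k-1$. The graph $G_2$ is the cactus of \cite{francis}, and the passage from $G_k$ to $G_{k+1}$ is the attachment of \cite{paone1}.

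\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=1.8pt}]
\foreach \i in {0,1,2}{
  \begin{scope}[shift={(4*\i,0)}]
  \foreach \j in {0,...,4}{\node[v] (p\i\j) at ({18+72*\j}:0.65) {};}
  \draw (p\i0)--(p\i1)--(p\i2)--(p\i3)--(p\i4)--(p\i0);
  \end{scope}}
\foreach \i/\k in {0/1,1/2}{
  \node[v] (a\i) at (4*\i+1.6,0.2) {};
  \node[v] (b\i) at (4*\i+2.4,0.2) {};
  \node[v] (c\i) at (4*\i+2.4,-0.6) {};
  \node[v] (d\i) at (4*\i+1.6,-0.6) {};
  \draw (a\i)--(b\i)--(c\i)--(d\i)--(a\i);
  \draw (p\i0)--(a\i);
  \draw (b\i)--(p\k2);}
\end{tikzpicture}
\caption{The graph $G_3$. Its line graph has $n^+=15$ and $n^-=12$.}
\label{fig:chain}
\end{figure}

In $Q(G_k)-2I$, eliminate the two vertices of degree two in each square. By Lemma~\ref{lem:path}(ii), the block on the other two vertices becomes the identity. Eliminating these two cancels the contributions of the joining edges to the diagonal entries on the pentagons. Each square thus accounts for three positive eigenvalues and one negative eigenvalue. What remains is $k$ copies of $A(C_5)$, each with three positive and two negative eigenvalues. So $L(G_k)$ is nonsingular, and
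\[n^+(L(G_k))=6k-3,\qquad n^-(L(G_k))=5k-3,\qquad s(L(G_k))=k.\]
Both inequalities of Theorem~\ref{thm:1} are equalities for $G_k$.

Now let $m=11k-6+i$ with $0\leqslant i\leqslant10$. Attaching a pendant path of length two to a graph raises $n^+(Q-2I)$ by one. Indeed, eliminating its two vertices from the leaf inwards gives the diagonal entries $-1$ and $1$ and restores the original matrix. Attaching a pendant edge cannot lower $n^+$ of the line graph, by interlacing. Starting from $G_k$, we therefore obtain a connected graph with $m$ edges whose line graph has
\[n^+\geqslant6k-3+\left\lfloor\frac i2\right\rfloor=\left\lfloor\frac{6m+3}{11}\right\rfloor.\]
For $m\leqslant4$, paths attain this value.

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:main}}]
The inequality $5n^+\leqslant6n^-+3$ is equivalent to $11(n^+-n^-)\leqslant n^++n^-+6$. A connected line graph with signature $k$ thus has at least $11k-6$ vertices, and $L(G_k)$ has exactly this many. The same inequality gives $n^+\leqslant n^-$ when $n^-\leqslant1$, and $n^+\leqslant\frac32n^-$ when $n^-\geqslant2$. Summing over components proves the bound for all line graphs. Disjoint unions of pentagons attain it.
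\end{proof}

\section{Improving the Upper Bound for Graphs with Few Cycles}\label{sec:proof2}

For the second weighting, Lemma~\ref{lem:push} leaves only cycles to be checked.

\begin{lemma}\label{lem:second}
For the second weighting, every connected marked graph has excess at most $2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:push}, a minimal counterexample is $2$-connected and satisfies $h(v)+2\deg(v)<5$ for all $v$. It is therefore a cycle without stubs, say of length $n$. An independent set gives $\nu(M)\geqslant\lfloor n/2\rfloor$, so the excess is at most $4\lceil n/2\rceil-2n\leqslant2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:2}}]
We may assume that $G$ has at least two edges. Let $G'$ be given by Lemma~\ref{lem:core}, with $n'$ vertices and $m'$ edges. As it is a connected subgraph of $G$, we have $m'-n'+1\leqslant c$. Lemma~\ref{lem:second} and \eqref{eq:line} give $4n^+(L(G'))\leqslant3m'-n'+2$. Hence
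\[2s(L(G))=4n^+(L(G'))-2m'\leqslant m'-n'+2\leqslant c+1.\]

The bound is attained by $K_2$ for $c=0$ and by $G_k$ for $c=2k-1$. For $c=2k$ with $k\geqslant1$, join one more square to $G_k$ by a single edge. In $Q-2I$, eliminate two adjacent vertices of degree two in this square, and then its vertex of degree three. This removes two positive eigenvalues and one negative eigenvalue, and leaves $(Q(G_k)-2I)\oplus(0)$. The new line graph therefore has $11k-1$ vertices, $n^+=6k-1$ and nullity one. So $n^-=5k-1$, and its signature is $k$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have determined how far the positive inertia of a connected line graph can exceed its negative inertia. By \eqref{eq:line}, Theorem~\ref{thm:1} is also a statement about eigenvalue distribution: the maximum number of signless Laplacian eigenvalues greater than $2$ in a connected graph with $m$ edges is $\lfloor(6m+3)/11\rfloor$. The triangle shows that this bound fails for the ordinary Laplacian, and we do not know the sharp bound in that case.

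The graphs $G_k$ are not the only extremal graphs, since the squares may link the pentagons in the pattern of any tree. We leave open the description of all connected graphs $G$ with $5n^+(L(G))=6n^-(L(G))+3$.

\begin{thebibliography}{99}

\bibitem{akbari}
S. Akbari, C. Elphick, H. Kumar, S. Pragada and Q. Tang.
A new conjecture on the inertia of graphs. arXiv:2508.01163, 2025.

\bibitem{francis}
L. Francis and T. Uptain.
The signature of connected line graphs is unbounded. arXiv:2607.22874, 2026.

\bibitem{paone2}
A. Paone and M. Paone.
Line-graph signature beyond the 2-core. Preprint, 2026.

\bibitem{paone1}
A. Paone.
Unbounded signature of line graphs. Preprint, 2026.

\bibitem{rs}
D. Rajendraprasad and D. R. Sankaranarayanan.
Laplacian spectrum and domination in trees. arXiv preprint, October 2025.

\bibitem{jacobs}
D. P. Jacobs and V. Trevisan.
Locating the eigenvalues of trees. \emph{Linear Algebra Appl.}, 434:81--88, 2011.

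\bibitem{braga}
R. O. Braga, V. M. Rodrigues and V. Trevisan.
On the distribution of Laplacian eigenvalues of trees. \emph{Discrete Math.}, 313:2382--2389, 2013.

\bibitem{gutman}
I. Gutman and I. Sciriha.
On the nullity of line graphs of trees. \emph{Discrete Math.}, 232:35--45, 2001.

\bibitem{ma}
H. Ma, W. Yang and S. Li.
Positive and negative inertia index of a graph. \emph{Linear Algebra Appl.}, 438:331--341, 2013.

\bibitem{wang}
L. Wang and Y.-Z. Fan.
The signature of line graphs and power trees. arXiv:1310.1003, 2013.

\bibitem{horn}
R. A. Horn and C. R. Johnson.
\emph{Matrix Analysis}, second edition. Cambridge University Press, 2012.

\bibitem{crs}
D. Cvetkovi\'c, P. Rowlinson and S. Simi\'c.
\emph{An Introduction to the Theory of Graph Spectra}. Cambridge University Press, 2010.

\bibitem{joos}
F. Joos, D. Rautenbach and T. Sasse.
Induced matchings in subcubic graphs. \emph{SIAM J. Discrete Math.}, 28:468--473, 2014.

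\end{thebibliography}

\end{document}
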